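\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\acts}{\curvearrowright}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\so}{\mathrm{s}}
\newcommand{\ra}{\mathrm{r}}

\begin{document}

\title{Algebraic actions: a short proof of pure infiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A22, 46L05; Secondary 20M18, 37B05.}

\begin{abstract}
Bruce and Li attached an ample groupoid to every non-automorphic algebraic
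action of a monoid on a group, and showed that minimality of this groupoid
forces pure infiniteness. We give a short, self-contained proof of their
theorem, with no case distinctions. A minimal set for the translation action
shows that every non-empty open set of units contains a copy of the closure of
a finite index subgroup, and one index computation places two disjoint copies
of the whole unit space inside such a closure. The first observation also
yields a quick description of all closed invariant subspaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Injective group endomorphisms are a well-known source of purely infinite
C*-algebras; see, for instance, \cite{Cuntz,CuLi,CV}. Bruce and Li \cite{BL}
brought these examples into one framework by associating an ample groupoid
$\cG_\sigma$ with any action $\sigma\colon S\acts G$ of a monoid by injective
endomorphisms of a group. Suppose that not all of the endomorphisms are
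surjective. Then \cite[Theorem~4.22]{BL} states that $\cG_\sigma$ is purely
infinite, in the sense of Matui \cite{Mat}, provided that it is minimal. The
pure infiniteness results for C*-algebras in \cite{BL} rest on this theorem.
(We follow the numbering of the arXiv version of \cite{BL}.)

\subsection{Motivation}
The theorem settles, for the groupoids $\cG_\sigma$, the question whether a
minimal, topologically free ample groupoid without invariant probability
measures has to be purely infinite \cite[Question~4.21]{BL}. The examples of
Boldrini and Prasad \cite{BP} show that the general answer is negative. For
amenable Hausdorff groupoids the answer is positive, by work of Elek and
Tim\'ar \cite{ET} in the principal case and of Liu, Ma and Wu \cite{LMW} in
general. The theorem of Bruce and Li assumes neither amenability nor
Hausdorffness, so it is not covered by these results. Our aim is to isolate the
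elementary reason why it holds.

\subsection{Novelty}
The proof in \cite{BL}, the only earlier one that we know of, begins with a
characterization of minimality, which draws on a criterion of Exel and Pardo
\cite{EP} and on Neumann's results about coverings by cosets \cite{Neu}. It then
decomposes compact open sets into basic ones and doubles each basic set, using
three further lemmas. There are two constructions, according to whether or not
the subgroup defining the basic set has a constructible subgroup of infinite
index.

We double the whole unit space instead, inside a target that can always be
taken to come from a subgroup of \emph{finite} index, however many subgroups of
infinite index there are. This subgroup is found by following the orbit of one
point, chosen in a minimal set for the translation action of $G$. The
characterization of minimality, the coset covering results, the decomposition
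into basic sets and the case distinction all become unnecessary.

The ingredients have the following origins. The facts in \S~\ref{sec:prelim}
are known from \cite{BL}, and we verify directly those that we need. The index
computation in Lemma~\ref{lem:double} is adapted from the first case in the
proof of \cite[Theorem~4.22]{BL}. Lemma~\ref{lem:finite} is a standard type of
compactness argument for minimal sets (see \cite[Chapter~1]{Fur}), and can be
viewed as a dynamical form of Neumann's lemma. That moving large sets into
small ones captures minimality together with pure infiniteness goes back to
\cite[\S~4]{Mat}.

\subsection{Overview of results}
We prove the theorem of Bruce and Li in the following form.

\begin{theorem*}
Let $\sigma\colon S\acts G$ be a non-automorphic algebraic action such that
$\cG_\sigma$ is minimal. Then two disjoint copies of the unit space can be
moved by compact open bisections into any non-empty open set of units. In
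particular, $\cG_\sigma$ is purely infinite.
\end{theorem*}

No countability, Hausdorffness, topological freeness or amenability is assumed.
After recalling the construction in \S~\ref{sec:prelim}, we give the entire
proof in \S~\ref{sec:PI}. The final section is a supplement. There the same
idea recovers the minimality criterion of \cite{BL} and describes the closed
invariant subspaces.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Algebraic actions and constructible cosets}
Let $S$ be a monoid and $G$ a group with identity $e$. An \emph{algebraic
action} $\sigma\colon S\acts G$ is a monoid homomorphism $s\mapsto\sigma_s$ into
the injective endomorphisms of $G$. As in \cite[\S~4]{BL}, we assume throughout
that $\sigma$ is \emph{non-automorphic}: some $\sigma_s$ is not surjective.

Write $\tau_g$ for left translation by $g\in G$, and let $I$ be the inverse
semigroup of partial bijections of $G$ generated by all $\sigma_s$ and
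$\tau_g$. For $\phi\in I$ and $E\subseteq G$, we abbreviate
$\phi(E\cap\dom\phi)$ to $\phi(E)$. The idempotent semilattice of $I$ is
identified with $\cE:=\{\phi(G):\phi\in I\}$. This family is closed under finite
intersections and under $E\mapsto\phi(E)$ for $\phi\in I$.

The family $\cC$ of \emph{constructible subgroups} consists of the subgroups
obtained from $G$ by repeatedly taking images and preimages under the maps
$\sigma_s$. We have $\sigma_s(gC)=\sigma_s(g)\sigma_s(C)$, and
$\sigma_s^{-1}(gC)$ is either empty or a left coset of $\sigma_s^{-1}(C)$.
Induction on word length therefore gives
\[
 \cE=\{gC: g\in G,\ C\in\cC\}\cup\{\emptyset\}.
\]
In particular, $\cC=\{E\in\cE:e\in E\}$ is closed under finite intersections.

\subsection{The groupoid}
A \emph{character} is a map $\chi\colon\cE\to\{0,1\}$ with $\chi(G)=1$,
$\chi(\emptyset)=0$ and $\chi(E\cap F)=\chi(E)\chi(F)$. Let
$X\subseteq\{0,1\}^{\cE}$ be the closure of the set of characters that are
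maximal for the pointwise order. This compact Hausdorff space is denoted by
$\partial\widehat{\cE}$ in \cite{BL}. For $E\in\cE$, put
\[
 X(E):=\{\chi\in X:\chi(E)=1\}.
\]
These sets are compact and open, and $E\mapsto X(E)$ preserves inclusions and
disjointness.

The formula $(\phi.\chi)(E):=\chi(\phi^{-1}(E))$, for $\chi\in X(\dom\phi)$,
defines an action of $I$ on $X$. If $E\subseteq\dom\phi$, then $\phi$ maps
$X(E)$ homeomorphically onto $X(\phi(E))$. In particular, the translations give
an action of $G$ on $X$ by homeomorphisms. By definition,
$\cG_\sigma:=I\ltimes X$ is the groupoid of germs of the $I$-action, that is, the
tight groupoid of $I$ \cite{Exel}. We denote its source and range maps by $\so$
and $\ra$. For $E\subseteq\dom\phi$, the germs of $\phi$ at the points of $X(E)$
form a compact open bisection $[\phi,X(E)]$ with source $X(E)$ and range
$X(\phi(E))$.

The groupoid $\cG_\sigma$ is \emph{minimal} if every $I$-orbit is dense in $X$
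or, equivalently, if $\emptyset$ and $X$ are the only closed invariant sets. It
is \emph{purely infinite} if for every compact open $O\subseteq X$ there are
compact open bisections $U,V$ with $\so(U)=\so(V)=O$ and
$\ra(U)\sqcup\ra(V)\subseteq O$.

\subsection{The unit space}
For $g\in G$, let $\chi_g$ be the character with $\chi_g(E)=1$ if and only if
$g\in E$.

\begin{lemma}
\label{lem:X}
\begin{enumerate}[\upshape(i)]
\item The characters $\chi_g$ form a dense subset of $X$.
\item If $E,E_1,\dots,E_m\in\cE$ and $E=\bigsqcup_iE_i$, then
$X(E)=\bigsqcup_iX(E_i)$.
\item Every non-empty open subset of $X$ contains $X(E)$ for some non-empty
$E\in\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): If $\chi\geq\chi_g$ and $\chi(hC)=1$, then $\chi(gC\cap hC)=1$, so
$g\in hC$. Thus $\chi_g$ is maximal. Now let $\chi$ be any maximal character.
The sets $E$ with $\chi(E)=1$ have the finite intersection property, so by
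compactness some $\omega$ in the closure of $\{\chi_g:g\in G\}$ takes the value
$1$ on all of them. Maximality gives $\chi=\omega$.

(ii): The identity $\chi(E)=\sum_i\chi(E_i)$ holds for all $\chi_g$, hence on
$X$ by continuity.

(iii): The open set contains some $\chi_g$, and hence all $\chi\in X$ that agree
with $\chi_g$ on certain cosets $h_1C_1,\dots,h_kC_k$. Take
$E=\bigcap_igC_i$. If $\chi(E)=1$, then $\chi(gC_i)=1$, so $\chi(h_iC_i)=1$
exactly when $g\in h_iC_i$.
\end{proof}

\section{Pure infiniteness}
\label{sec:PI}

\begin{theorem}
\label{thm:PI}
Suppose $\cG_\sigma$ is minimal. For every non-empty open set $O\subseteq X$,
there are compact open bisections $U,V$ with
\[
 \so(U)=\so(V)=X\qquad\text{and}\qquad\ra(U)\sqcup\ra(V)\subseteq O.
\]
In particular, $\cG_\sigma$ is purely infinite.
\end{theorem}

The proof combines two lemmas, neither of which assumes that $\cG_\sigma$ is
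minimal. A \emph{minimal $G$-set} is a non-empty, closed, translation invariant
subset of $X$ that has no proper subset with these properties. Such sets exist
by compactness and Zorn's lemma.

\begin{lemma}
\label{lem:finite}
Let $g\in G$ and $C\in\cC$. If $X(gC)$ meets a minimal $G$-set $Y$, then
$[G:C]<\infty$.
\end{lemma}

\begin{proof}
The sets $Y\cap X(hC)$, for $hC\in G/C$, are pairwise disjoint, open in $Y$, and
permuted transitively by $G$. One of them is non-empty, so all are. Their union
is open in $Y$ and $G$-invariant, so it equals $Y$. As $Y$ is compact, there are
only finitely many of them.
\end{proof}

\begin{lemma}
\label{lem:double}
If $C\in\cC$ has finite index in $G$, then there are compact open bisections
$U_0,V_0$ with $\so(U_0)=\so(V_0)=X$ and
$\ra(U_0)\sqcup\ra(V_0)\subseteq X(C)$.
\end{lemma}

\begin{proof}
Let $n=[G:C]$. If $\sigma_t$ is not surjective, then
$[G:\sigma_t^k(G)]\geq2^k$ for all $k$, so we can choose $s\in S$ with
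$[G:\sigma_s(G)]\geq2n$. Put $B=\sigma_s^{-1}(C)$ and $m=[G:B]\leq n$. Then
$\sigma_s(B)\subseteq C$, and since $\sigma_s$ is injective,
\[
 n\,[C:\sigma_s(B)]=[G:\sigma_s(B)]=[G:\sigma_s(G)]\,m\geq2nm,
\]
where infinite indices are allowed. Hence $C$ contains $2m$ distinct cosets
$h_1\sigma_s(B),\dots,h_{2m}\sigma_s(B)$, while $G$ is the disjoint union of $m$
cosets $g_1B,\dots,g_mB$. The map $\tau_{h_j}\sigma_s\tau_{g_i}^{-1}$ sends
$g_iB$ onto $h_j\sigma_s(B)$, and $X=\bigsqcup_iX(g_iB)$ by
Lemma~\ref{lem:X}(ii). So we may take
\[
 U_0=\bigsqcup_{i=1}^m[\tau_{h_i}\sigma_s\tau_{g_i}^{-1},X(g_iB)],\qquad
 V_0=\bigsqcup_{i=1}^m[\tau_{h_{m+i}}\sigma_s\tau_{g_i}^{-1},X(g_iB)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
By Lemma~\ref{lem:X}(iii), $O$ contains a non-empty set $X(E)$. Pick a point
$\chi$ in a minimal $G$-set. Since $\cG_\sigma$ is minimal, $\phi.\chi\in X(E)$
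for some $\phi\in I$. Thus $\chi\in X(gC)$, where $gC=\phi^{-1}(E)$, and $C$ has
finite index by Lemma~\ref{lem:finite}. The bisection $W=[\phi\tau_g,X(C)]$ has
source $X(C)$ and range inside $X(E)\subseteq O$. With $U_0,V_0$ from
Lemma~\ref{lem:double}, the products $U=WU_0$ and $V=WV_0$ are as required.

If $O$ is also compact, then the restrictions $U\cap\so^{-1}(O)$ and
$V\cap\so^{-1}(O)$ are compact open bisections with source $O$ and disjoint
ranges in $O$. Hence $\cG_\sigma$ is purely infinite.
\end{proof}

\section{Minimality and closed invariant subspaces}
\label{sec:further}

Nothing in this section is needed for Theorem~\ref{thm:PI}. Let $I^e$ be the
inverse subsemigroup of $I$ generated by the maps $\sigma_s$. As observed in
\cite[Proposition~3.12]{BL},
\begin{equation}
\label{eq:linear}
 \phi_g:=\tau_{\phi(g)}^{-1}\,\phi\,\tau_g\in I^e
 \qquad\text{for all }\phi\in I\text{ and }g\in\dom\phi.
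\end{equation}
Indeed, $\phi_g=\phi$ when $\phi=\sigma_s^{\pm1}$, $\phi_g$ is the identity when
$\phi$ is a translation, and $(\phi\psi)_g=\phi_{\psi(g)}\psi_g$. Note also that
if $\phi^{-1}(hD)=gC$ with $C,D\in\cC$, then $\phi_g$ is defined on all of $C$
and maps it into $D$.

\subsection{Minimality}
The following criterion is condition (M4) of \cite[Theorem~4.10]{BL}, with
$\varphi$ replaced by its inverse.

\begin{corollary}
The groupoid $\cG_\sigma$ is minimal if and only if for every $D\in\cC$ there
are $\varphi\in I^e$ and $C\in\cC$ with $[G:C]<\infty$, $C\subseteq\dom\varphi$
and $\varphi(C)\subseteq D$.
\end{corollary}

\begin{proof}
If $\cG_\sigma$ is minimal, run the proof of Theorem~\ref{thm:PI} with $E=D$ and
take $\varphi=\phi_g$. Conversely, let $D$, $C$ and $\varphi$ be as stated. By
Lemma~\ref{lem:X}(ii), the translates of $X(C)$ cover $X$. So every orbit meets
$X(C)$, hence $X(D)$, and hence every $X(gD)$. Now apply
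Lemma~\ref{lem:X}(iii).
\end{proof}

\subsection{Closed invariant subspaces}
\begin{definition}
A family $\cA\subseteq\cC$ is \emph{admissible} if, for every $C\in\cA$,
\begin{enumerate}[\upshape({A}1)]
\item $D\in\cA$ whenever $D\in\cC$ and $[C:C\cap D]<\infty$;
\item $\varphi(C)\in\cA$ whenever $\varphi\in I^e$ and $C\subseteq\dom\varphi$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:closed}
The assignments
\[
 \cA(Z):=\{C\in\cC:Z\cap X(C)\neq\emptyset\},\qquad
 Z(\cA):=X\setminus\bigcup_{g\in G,\ D\in\cC\setminus\cA}X(gD)
\]
are mutually inverse bijections between the closed invariant subsets $Z$ of $X$
and the admissible families $\cA$.
\end{theorem}

\begin{proof}
We use a relative form of Lemma~\ref{lem:finite}. Let $C,D\in\cC$, and let
$Y\subseteq X(C)$ be a minimal set for the translation action of $C$. Then
\begin{equation}
\label{eq:relative}
 Y\cap X(gD)\neq\emptyset\quad\Longrightarrow\quad[C:C\cap D]<\infty.
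\end{equation}
Indeed, $gD$ must meet $C$, so we may take $g\in C$. The proof of
Lemma~\ref{lem:finite} then applies to the sets $Y\cap X(hD)$ with $h\in C$,
which are indexed by $C/(C\cap D)$.

Let $\cA$ be admissible. The set $Z(\cA)$ is closed. If $\chi\in Z(\cA)$ and
$\phi.\chi\in X(hD)$, then $\phi^{-1}(hD)=gC$ with $C\in\cA$, so $D\in\cA$ by
\eqref{eq:linear}, (A2) and (A1). Thus $Z(\cA)$ is invariant. Clearly
$\cA(Z(\cA))\subseteq\cA$. Conversely, if $C\in\cA$, then by
\eqref{eq:relative} and (A1) any minimal $C$-set in $X(C)$ lies in $Z(\cA)$.
Hence $\cA(Z(\cA))=\cA$.

Let $Z$ be closed and invariant. Then $\cA(Z)$ satisfies (A2) by invariance, and
(A1) by invariance and Lemma~\ref{lem:X}(ii). Clearly $Z\subseteq Z(\cA(Z))$.
Suppose that $\chi\in Z(\cA(Z))\setminus Z$. Choose a neighbourhood
$X(E)\setminus\bigcup_{i=1}^kX(E_i)$ of $\chi$ that misses $Z$, with $k\geq0$ as
small as possible. After a translation, we may assume $E=C\in\cC$. Then
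$C\in\cA(Z)$, so $Z\cap X(C)$ contains a minimal $C$-set. This set has to meet
some $X(E_i)$, say with $E_i=gD$. By \eqref{eq:relative} and
Lemma~\ref{lem:X}(ii), $\chi\in X(h(C\cap D))$ for some $h\in C$. Since
$\chi(gD)=0$, the coset $h(C\cap D)$ is disjoint from $gD$. We may therefore
replace $E$ by this coset and discard $E_i$, contradicting the choice of $k$.
\end{proof}

\begin{remark}
In \cite[Theorem~4.4]{BL}, a closed invariant set $Z$ is encoded by a set of
filters on $\cC$, and the union of these filters is $\cA(Z)$. The problem of
recognizing the families that arise as such unions is raised in
\cite[Remark~4.9]{BL}. By Theorem~\ref{thm:closed}, they are exactly the
admissible ones.
\end{remark}

\end{document}
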